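# A counting proof that the parabola is the universal limit shape of convex lattice polygonal lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev and Zarbaliev proved that convex lattice polygonal lines with negative binomial edge weights have the same parabolic limit shape as uniformly random ones. We prove their theorem by an injection. A line far from the parabola can be rearranged into a shorter line, and the room gained can be filled in exponentially many ways. The only outside fact used is that primitive lattice points have a positive density. The proof gives an exponential error bound and applies to all edge weights with $b_1>0$ and $b_k\le\exp(o(k^{2/3}))$. The exponent $2/3$ cannot be increased.

## 1. Introduction

### The model

Write $\|y\|=|y_1|+|y_2|$, let $|y|$ be the Euclidean norm, and put $\mathbf 1=(1,1)$. Inequalities between vectors are coordinatewise. Let
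$$X=\{x\in\mathbb Z_+^2:\gcd(x_1,x_2)=1\}$$
be the set of primitive vectors in the closed quadrant.

A *convex lattice polygonal line*, or simply a *line*, starts at $0$, has vertices in $\mathbb Z_+^2$, and has edges whose slopes increase strictly within $[0,\infty]$. Each edge is uniquely of the form $kx$, with direction $x\in X$ and multiplicity $k\ge1$. Convexity fixes the order of the edges. So, as in Jarník [7] and Sinai [8], the set of lines ending at $n=(n_1,n_2)$ is
$$\Pi_n=\Big\{\nu:X\to\mathbb Z_+\ :\ \sum_x\nu(x)\,x=n\Big\}.$$
Throughout, $N=n_1+n_2$. Thus $\sum_x\nu(x)\|x\|=N$ for $\nu\in\Pi_n$.

Given numbers $b_k\ge0$ with $b_0=1$ and $b_1>0$, define
$$w(\nu)=\prod_x b_{\nu(x)},\qquad B_n=\sum_{\nu\in\Pi_n}w(\nu),\qquad P_n(\nu)=\frac{w(\nu)}{B_n}.$$
For $n_1,n_2\ge3$ we have $B_n>0$, because $n=(n_1-1,1)+(1,n_2-1)$.

For a vector $v$ with positive coordinates, put
$$S_vy=(y_1/v_1,\ y_2/v_2),\qquad C_v(t)=\{y\in\mathbb R_+^2: y_2/v_2\le t\,y_1/v_1\},\qquad C_v(\infty)=\mathbb R_+^2 .$$
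For a cone $C$, let $\xi(C)=\sum_{x\in X\cap C}\nu(x)x$. Then
$$\tilde\xi_n(t)=S_n\,\xi(C_n(t))$$
is the endpoint of the part of the rescaled line with slope at most $t$. The corresponding point of the parabola $\sqrt{1-y_1}+\sqrt{y_2}=1$ is
$$g(t)=\Big(\frac{t^2+2t}{(1+t)^2},\ \frac{t^2}{(1+t)^2}\Big),\qquad g(\infty)=\mathbf 1 .$$
The *tangential distance* of [5] between the rescaled line and the parabola is
$$d_n=\sup_{0\le t\le\infty}|\tilde\xi_n(t)-g(t)|.$$

### Previous results

For the uniform measure, $b_k\equiv1$, the parabolic limit shape is due to Bárány [1], Sinai [8] and Vershik [9]. Vershik and Zeitouni [10] proved a large deviation principle in that case.

The main theorem of Bogachev and Zarbaliev [5, Theorem 1.1] concerns the weights
$$b_k=\binom{r+k-1}{k},\qquad 0<r<\infty. \tag{1}$$
It states that $P_n(d_n>\varepsilon)\to0$ for every $\varepsilon>0$, as $N\to\infty$ with $n_2/n_1$ bounded away from $0$ and $\infty$. Following Sinai, they write $P_n$ as a conditioned product measure. Their proof then needs a two-dimensional local limit theorem, Mellin transforms and a zero-free region of the zeta function.

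Bogachev [4] extended this method to a wider class of weights. His hypotheses include $\sum_j|a_j|/j<\infty$, where $\log\sum_k b_ks^k=\sum_j a_js^j$. Bureaux and Enriquez [6] used a product measure and a local limit theorem to treat lines with a constrained number of vertices.

The simplest earlier proof that I know is that of Bárány, Bureaux and Lund [2]. It treats the uniform measure and the Hausdorff distance, in any dimension, and replaces the local limit theorem by a weak lower bound. It still needs a calibrated product measure, asymptotics for the mean and covariance, third moment estimates, Lyapunov's central limit theorem and a Chernoff bound.

### What is new

**Theorem 1.** *Suppose that $b_0=1$, $b_1>0$ and $0\le b_k\le\exp(o(k^{2/3}))$. For all $\varepsilon>0$ and $K\ge1$ there are $c>0$ and $N_0$ such that*
$$P_n(d_n>\varepsilon)\le\exp(-cN^{2/3})\qquad\text{whenever } N\ge N_0 \text{ and } K^{-1}\le n_2/n_1\le K.$$

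The weights (1) satisfy $b_1=r>0$ and
$$b_k=\prod_{i=1}^k\Big(1+\frac{r-1}{i}\Big)\le\prod_{i=1}^k\Big(1+\frac1i\Big)^{\lceil r\rceil}=(k+1)^{\lceil r\rceil}.$$
So Theorem 1 contains the theorem of Bogachev and Zarbaliev in full.

It also contains the limit shape theorem of [4] whenever $b_1>0$. Indeed, under the hypothesis quoted above, $\log b_k\le kh+h^{-1}\sum_j|a_j|/j$ for all $h>0$, and so $b_k\le\exp(O(\sqrt k))$.

The main contribution is the proof, which occupies Section 2. It works directly on $\Pi_n$, and uses no auxiliary measure, generating function, moment estimate or probabilistic limit theorem. It does not need the asymptotics of $B_n$. It also explains the universality: relabelling the directions of a line does not change its weight, whatever the $b_k$ are.

Section 3 contains two complements, which are not needed for Theorem 1. One is a necessary and sufficient condition for the parabolic limit shape, with no growth assumption on the weights. The other shows that the exponent $2/3$ in the hypothesis is sharp. To my knowledge the method, Theorem 1 in this generality, and both complements are new.

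Three ingredients have precedents. Lemma 2 is a first-order form of the classical affine extremal property of the parabola [3], which also underlies [1] and [9]. Adding edges to reach a prescribed endpoint lies behind the monotonicity step in [2]. The splitting $m=(m_1-1,1)+(1,m_2-1)$ is used in [4] to show that $B_n>0$.

## 2. Proof of Theorem 1

Let $X'=\{x\in X: x_1,x_2\ge2\}$. We use the classical fact that, for every bounded convex set $D\subset\mathbb R_+^2$,
$$\#(X\cap sD)=\frac6{\pi^2}\operatorname{area}(D)\,s^2+o(s^2)\qquad(s\to\infty). \tag{2}$$
To recall the proof, let $M(s)$ count the nonzero lattice points in $sD$. The ratio $M(s)/s^2$ is bounded on $(0,\infty)$ and tends to $\operatorname{area}(D)$. Since $\#(X\cap sD)=\sum_{d\ge1}\mu(d)M(s/d)$, where $\mu$ is the Möbius function, dominated convergence gives (2).

Formula (2) also holds with $X'$ in place of $X$, since only $O(s)$ points are lost.

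### Step 1. Shortening a line

Think of $\omega$ as the endpoint of a line, and of $p$ as the sum of its edges in the cone $C$.

**Lemma 2.** *Let $\omega$ have positive coordinates, let $0<t<\infty$, and put $C=C_\omega(t)$. Let $p\in\mathbb R^2$ satisfy $S_\omega p\ne g(t)$. Then there are linear maps $A,A'$ with determinants greater than $1$, and a number $\rho\in(0,1)$, such that*
$$Ap+A'(\omega-p)=\rho\,\omega, \tag{3}$$
*and such that the map $\Phi$, equal to $A$ on $C$ and to $A'$ on $\mathbb R_+^2\setminus C$, is a bijection of $\mathbb R_+^2$.*

*Proof.* Conjugating by $S_\omega$, we may assume $\omega=\mathbf 1$. Let $e_1,e_2$ be the standard basis, put $u=(1,t)/(1+t)$, and write
$$p=\alpha e_1+\beta u,\qquad \mathbf 1-p=\alpha'e_2+\beta'u .$$
Adding all coordinates gives $\alpha+\beta+\alpha'+\beta'=2$.

We cannot have both $\alpha=\beta$ and $\alpha'=\beta'$. If we did, then $\beta+\beta'=1$, so $\mathbf 1=\alpha e_1+u+\alpha'e_2$. This gives $\alpha=t/(1+t)$, and hence $p=\alpha(e_1+u)=g(t)$.

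For $\lambda,\lambda'>0$ define linear maps of determinant $1$ by
$$L:\ e_1\mapsto\lambda e_1,\ \ u\mapsto u/\lambda,\qquad\qquad L':\ e_2\mapsto\lambda'e_2,\ \ u\mapsto u/\lambda' .$$
Then $L$ maps $C$ onto itself, and $L'$ maps $\mathbb R_+^2\setminus C$ onto itself. The vector $z=Lp+L'(\mathbf 1-p)$ satisfies
$$z_1+z_2=\alpha\lambda+\beta/\lambda+\alpha'\lambda'+\beta'/\lambda' .$$
At $\lambda=\lambda'=1$ we have $z=\mathbf 1$, and the gradient of $z_1+z_2$ is $(\alpha-\beta,\ \alpha'-\beta')\neq0$. So we can choose $\lambda,\lambda'$ near $1$ with $z_1,z_2>0$ and $z_1+z_2<2$. Then $z_1z_2<1$.

Choose $\rho$ with $\sqrt{z_1z_2}<\rho<1$, and put $A=\rho S_zL$ and $A'=\rho S_zL'$. Both have determinant $\rho^2/(z_1z_2)>1$, and (3) holds. The map $\Phi$ is a bijection because $\rho S_z$ is a bijection of the quadrant. ∎

### Step 2. Imitating $\Phi$ on primitive vectors

**Lemma 3.** *Let $\Phi$ be as in Lemma 2, and let $\eta>0$. There are a finite set $F\subset X$, an injection $\sigma:X\setminus F\to X'$ and a constant $\kappa>0$ such that:*

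*(a) $\|\sigma(x)-\Phi(x)\|\le\eta\|x\|$ for all $x\in X\setminus F$;*

*(b) for all large $R$, at least $\kappa R^2$ points $y\in X'$ with $\|y\|\le R$ are not in the image of $\sigma$.*

*Proof.* Cut the trapezoid $\{y\in\mathbb R_+^2:1\le\|y\|<2\}$ along rays from $0$ and segments $\|y\|=\text{const}$. In this way partition it into finitely many convex sets $D_i$ of positive area, each contained in $C$ or disjoint from $C$, and so small that $\Phi(D_i)$ has $\|\cdot\|$-diameter at most $\eta$.

The cells $2^kD_i$, $k\ge0$, are disjoint and cover $X$. Their images $2^k\Phi(D_i)$ are disjoint convex subsets of $\mathbb R_+^2$. Since $\Phi(D_i)$ has larger area than $D_i$, (2) gives $\kappa_0>0$ and $k_0\ge0$ such that
$$\#\big(X'\cap2^k\Phi(D_i)\big)\ \ge\ \#\big(X\cap2^kD_i\big)+\kappa_04^k\qquad\text{for all $i$ and all $k\ge k_0$.}$$

Put $F=\{x\in X:\|x\|<2^{k_0}\}$. For each $i$ and each $k\ge k_0$, let $\sigma$ map $X\cap2^kD_i$ into $X'\cap2^k\Phi(D_i)$ by any injection.

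For $x\in X\cap 2^kD_i$, both $\sigma(x)$ and $\Phi(x)$ lie in a set of diameter at most $2^k\eta\le\eta\|x\|$. This proves (a).

For (b), take the largest $k$ with $2^k\Phi(D_1)\subset\{y:\|y\|\le R\}$. Then $2^k$ is at least a constant multiple of $R$, and $\sigma$ misses at least $\kappa_04^k$ points of $X'\cap 2^k\Phi(D_1)$. ∎

### Step 3. The injection

Let $n$ run through a sequence with $N\to\infty$ and $n/N\to\omega$, where $\omega$ has positive coordinates. Call an event, depending on $n$, *negligible* if for some $c>0$ its $P_n$-probability is at most $\exp(-cN^{2/3})$ for all large $N$. Finite unions of negligible events are negligible.

**Proposition 4.** *Let $C$ and $p$ be as in Lemma 2. For some $\eta>0$, the event*
$$E=\{\nu\in\Pi_n:\ \|\xi(C)/N-p\|<\eta\}$$
*is negligible.*

*Proof.* Take $A,A',\rho,\Phi$ from Lemma 2. Using operator norms for $\|\cdot\|$, put
$$\delta=\tfrac14(1-\rho)\min(\omega_1,\omega_2),\qquad \eta=\frac{\delta}{1+\|A\|+\|A'\|}.$$
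Take $F,\sigma,\kappa$ from Lemma 3. None of these objects depends on $n$.

*Making room.* Let $\nu\in E$. Delete its edges with direction in $F$, and replace every other edge $\nu(x)x$ by $\nu(x)\sigma(x)$. By Lemma 3(a), the inequality $\Phi\ge0$, and (3),
$$\begin{aligned}
\sum_{x\notin F}\nu(x)\sigma(x)&\le\sum_{x\in X}\nu(x)\big(\Phi(x)+\eta\|x\|\mathbf 1\big)\\
&=A\,\xi(C)+A'\big(n-\xi(C)\big)+\eta N\mathbf 1\\
&\le N\rho\,\omega+(\delta+o(1))N\mathbf 1,
\end{aligned}$$
uniformly over $\nu\in E$. Since $\rho\omega\le\omega-4\delta\mathbf 1$, for large $N$ we obtain
$$\sum_{x\notin F}\nu(x)\sigma(x)\le n-2\delta N\mathbf 1. \tag{4}$$

*Filling the room.* Put $R=(\delta N)^{1/3}$. Let $Y$ be the set of points $y\in X'$ with $\|y\|\le R$ that are not in the image of $\sigma$. For large $N$,
$$\kappa R^2\le\#Y\le R^2,\qquad\text{and so}\qquad\sum_{y\in Y}y\le R^3\mathbf 1=\delta N\mathbf 1 .$$
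Choose any subset $Z\subset Y$, and add its elements as edges of multiplicity one. By (4), the remaining gap
$$m=n-\sum_{x\notin F}\nu(x)\sigma(x)-\sum_{y\in Z}y$$
has both coordinates at least $\delta N\ge3$. Close it with the two edges $(m_1-1,1)$ and $(1,m_2-1)$. These are distinct primitive vectors outside $X'$, so their directions have not been used.

We have built a line $\nu_Z\in\Pi_n$ with
$$w(\nu_Z)=b_1^{\#Z+2}\prod_{x\notin F}b_{\nu(x)} .$$

*Counting.* From $\nu_Z$ we can read off $Z=\{y\in Y:\nu_Z(y)=1\}$, and also $\nu(x)=\nu_Z(\sigma(x))$ for every $x\notin F$. So the map $(\nu,Z)\mapsto\nu_Z$ is injective once the restriction $f=\nu|_F$ is fixed. Summing $w(\nu_Z)$ over $\nu$ and $Z$ therefore gives, for each $f$,
$$b_1^2(1+b_1)^{\#Y}\sum_{\nu\in E,\ \nu|_F=f}\ \prod_{x\notin F}b_{\nu(x)}\ \le\ B_n .$$
Multiply by $\prod_{x\in F}b_{f(x)}$ and sum over $f\in\{0,\dots,N\}^F$. This yields
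$$P_n(E)\le\frac{(b_0+\dots+b_N)^{\#F}}{b_1^2\,(1+b_1)^{\#Y}} .$$
The numerator is $\exp(o(N^{2/3}))$, because $F$ is fixed. Since $\#Y\ge\kappa(\delta N)^{2/3}$, the event $E$ is negligible. ∎

### Step 4. Compactness

Suppose that Theorem 1 fails for some $\varepsilon$ and $K$. Then there is a sequence of endpoints with $N\to\infty$, $K^{-1}\le n_2/n_1\le K$ and
$$N^{-2/3}\log P_n(d_n>\varepsilon)\to0 .$$
Pass to a subsequence on which $n/N\to\omega$. The coordinates of $\omega$ are positive. We obtain a contradiction by showing that $\{d_n>\varepsilon\}$ is negligible.

Fix $t\in(0,\infty)$. The point $\xi(C_\omega(t))/N$ lies in $[0,1]^2$. The compact set
$$\{p\in[0,1]^2:\|S_\omega p-g(t)\|\ge\varepsilon/5\}$$
is covered by finitely many of the open balls supplied by Proposition 4. Hence, outside a negligible event,
$$\|S_\omega\,\xi(C_\omega(t))/N-g(t)\|<\varepsilon/5. \tag{5}$$

Choose $0=t_0<t_1<\dots<t_\ell=\infty$ with $\|g(t_i)-g(t_{i-1})\|<\varepsilon/5$ for all $i$. Put
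$$s_i=\frac{\omega_2n_1}{\omega_1n_2}\,t_i .$$
Then $C_n(s_i)=C_\omega(t_i)$, $s_i\to t_i$ and $NS_n\to S_\omega$. Apply (5) at $t_1,\dots,t_{\ell-1}$. For large $N$ and outside a negligible event, we get
$$\|\tilde\xi_n(s_i)-g(s_i)\|\le\frac\varepsilon4\quad(0<i<\ell),\qquad\|g(s_i)-g(s_{i-1})\|\le\frac\varepsilon4\quad(0<i\le \ell).$$

Both $\tilde\xi_n$ and $g$ are coordinatewise nondecreasing, with values between $g(0)=0$ and $g(\infty)=\mathbf 1$. So for $s\in[s_{i-1},s_i]$,
$$g(s)-\tfrac\varepsilon2\mathbf 1\ \le\ g(s_{i-1})-\tfrac\varepsilon4\mathbf 1\ \le\ \tilde\xi_n(s)\ \le\ g(s_i)+\tfrac\varepsilon4\mathbf 1\ \le\ g(s)+\tfrac\varepsilon2\mathbf 1 .$$
Thus $d_n\le\varepsilon$ outside a negligible event. This proves Theorem 1. ∎

## 3. The limits of universality

The growth condition on $b_k$ was used only to pay for deleting the edges with direction in $F$. For arbitrary weights, the only obstruction to the parabola is a macroscopic edge in a fixed direction.

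**Theorem 5.** *Let $b_0=1$ and $b_1>0$, and let the other $b_k\ge0$ be arbitrary. Let $n$ run through a sequence with $N\to\infty$ and with $n_2/n_1$ bounded away from $0$ and $\infty$. Then $d_n\to0$ in probability if and only if $\nu(x)/N\to0$ in probability for every fixed $x\in X$.*

*Proof.* An edge $\nu(x)x$ produces a jump of $\tilde\xi_n$ of size $\nu(x)|S_nx|\ge\nu(x)/N$. For the horizontal edge, this jump is measured from $0=g(0)$. Since $g$ is continuous on $[0,\infty]$,
$$\max_x\nu(x)\le2Nd_n. \tag{6}$$
This proves necessity.

For sufficiency, repeat Steps 3 and 4, with "negligible" now meaning "of probability tending to $0$". Only the treatment of $F$ in Proposition 4 changes.

By Lemma 3(b), we can extend $\sigma$ to an injection $X\to X'$ that does not depend on $n$. This removes at most $\#F$ points from $Y$. Let $E'$ consist of those $\nu\in E$ for which
$$\sum_{x\in F}\nu(x)\sigma(x)\le\tfrac12\delta N\mathbf 1 .$$
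By hypothesis, $P_n(E\setminus E')\to0$.

For $\nu\in E'$, move all edges by $\sigma$ and delete none. Then add a set $Z\subset Y$ and the two closing edges as before. This is possible because the gap satisfies $m\ge\frac12\delta N\mathbf 1$. The map $(\nu,Z)\mapsto\nu_Z$ is now injective, and $w(\nu_Z)=b_1^{\#Z+2}w(\nu)$. Hence
$$P_n(E')\le b_1^{-2}(1+b_1)^{-\#Y}\to0 .$$
So $P_n(E)\to0$. Step 4 now gives $P_n(d_n>\varepsilon)\to0$ along every subsequence on which $n/N$ converges, and therefore along the whole sequence. ∎

The exponent $2/3$ in the hypothesis of Theorem 1 cannot be increased.

**Proposition 6.** *Let $b_k=\exp(k^\gamma)$ with $2/3<\gamma<1$. There is $\varepsilon>0$ such that $P_n(d_n\le\varepsilon)\to0$ as $n_1,n_2\to\infty$.*

*Proof.* The line with one horizontal and one vertical edge shows that $B_n\ge\exp(n_1^\gamma+n_2^\gamma)\ge\exp(N^\gamma)$.

Suppose $d_n\le\varepsilon$. For any $R\geq1$, apply (6) to the directions with $\|x\|\le R$ and Hölder's inequality to the others. This gives
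$$\log w(\nu)=\sum_x\nu(x)^\gamma\le(R+1)^2(2\varepsilon N)^\gamma+N^\gamma\Big(\sum_{x\in X,\ \|x\|>R}\|x\|^{-\gamma/(1-\gamma)}\Big)^{1-\gamma}.$$
The series converges because $\gamma/(1-\gamma)>2$. Choose $R$ large and then $\varepsilon$ small, so that the right side is at most $N^\gamma/2$.

A line in $\Pi_n$ uses at most $(N^{1/3}+1)^2$ directions with $\|x\|\le N^{1/3}$, and at most $N^{2/3}$ others. So it has at most $5N^{2/3}$ edges, each lying in $\{0,\dots,N\}^2$. Hence $\#\Pi_n\le(N+1)^{10N^{2/3}}$, and
$$P_n(d_n\le\varepsilon)\le(N+1)^{10N^{2/3}}\exp(-N^\gamma/2)\to0 .\qquad∎$$

## References

[1] I. Bárány, The limit shape of convex lattice polygons, *Discrete Comput. Geom.* 13 (1995), 279–295.

[2] I. Bárány, J. Bureaux and B. Lund, Convex cones, integral zonotopes, limit shape, *Adv. Math.* 331 (2018), 143–169. arXiv:1610.06400.

[3] W. Blaschke, *Vorlesungen über Differentialgeometrie II: Affine Differentialgeometrie*, Springer, Berlin, 1923.

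[4] L. V. Bogachev, Limit shape of random convex polygonal lines: Even more universality, *J. Combin. Theory Ser. A* 127 (2014), 353–399. arXiv:1111.3529.

[5] L. V. Bogachev and S. M. Zarbaliev, Universality of the limit shape of convex lattice polygonal lines, *Ann. Probab.* 39 (2011), 2271–2317. arXiv:0807.3682.

[6] J. Bureaux and N. Enriquez, Convex lattice polygonal lines with a constrained number of vertices, arXiv:1606.05062.

[7] V. Jarník, Über die Gitterpunkte auf konvexen Kurven, *Math. Z.* 24 (1926), 500–518.

[8] Ya. G. Sinai, Probabilistic approach to the analysis of statistics for convex polygonal lines, *Funct. Anal. Appl.* 28 (1994), 108–113.

[9] A. M. Vershik, The limit shape of convex lattice polygons and related topics, *Funct. Anal. Appl.* 28 (1994), 13–20.

[10] A. Vershik and O. Zeitouni, Large deviations in the geometry of convex lattice polygons, *Israel J. Math.* 109 (1999), 13–27.
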